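\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CH}{\mathtt{CH}}
\newcommand{\DC}{\mathtt{DC}}
\newcommand{\ZF}{\mathtt{ZF}}
\newcommand{\ZFC}{\mathtt{ZFC}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\restr}{\upharpoonright}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem*{acknowledgements}{Acknowledgements}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
  In every uncountable abelian or locally compact Polish group, we
  construct a $G_\delta$ set that has $\aleph_1$ pairwise disjoint
  translates, but has neither $\aleph_2$ nor perfectly many. This answers
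  questions of Banakh--Lyaskovska--Repov\v{s} and Ros\l anowski--Shelah.
\end{abstract}

\keywords{clique, difference set, packing index, perfect set, Polish group}

\subjclass{Primary 03E15; Secondary 03E35, 22A05, 54H05}

\title{Disjoint Translates of Borel Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Given a Polish group $H$ and a non-empty set $A \subseteq H$, call
$X \subseteq H$ an \emph{$A$-packing} if $xA \cap yA = \emptyset$, or
equivalently $x^{-1}y \notin AA^{-1}$, for all distinct $x, y \in X$. The
\emph{packing index} of $A$ is the supremum of the cardinalities of the
$A$-packings. We write $\cc$ for $2^{\aleph_0}$, take perfect sets to be
non-empty, and call a countable union of compact sets $K_\sigma$. A Polish
group is \emph{CLI} if it has a compatible complete left-invariant metric.
All abelian Polish groups and all locally compact Polish groups are CLI.

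Omiljanowski asked which packing indices are possible for definable subsets
of $\R$. In response, Banakh, Lyaskovska, and Repov\v{s} showed that a
$K_\sigma$ set with an uncountable packing has a perfect packing (see the
proof of \cite[Theorem 1]{BLR}), and asked whether a Borel set can have
packing index strictly between $\aleph_0$ and $\cc$ \cite[Question 2]{BLR}.
Ros\l anowski and Shelah later asked whether it is consistent that a Borel
subset of a perfect abelian Polish group has an uncountable packing but no
perfect one \cite[Problem 7.7]{RS3}. We answer both questions:

\begin{introtheorem}[$\ZFC$] \label{intro:main}
  Suppose that $H$ is an uncountable CLI Polish group. Then there is a
  $G_\delta$ set $A \subseteq H$ that has packing index $\aleph_1$ and no
  perfect packing. If $H$ is not locally compact, then $A$ can be taken to
  be closed.
\end{introtheorem}

So the second question has a positive answer in $\ZFC$, and the first has a
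positive answer, already in $\R$, exactly when $\CH$ fails. The result on
$K_\sigma$ sets shows that $A$ cannot be $F_\sigma$ when $H$ is locally
compact.

By a \emph{graph} we mean a symmetric binary relation $G$ with no loops. A
\emph{$G$-clique} is a set any two distinct points of which are
$G$-related, and the \emph{clique number} of $G$ is the supremum of the
cardinalities of its cliques. Call a function $\pi \colon Z \to H$
\emph{dissociated} if
$\pi(u_0)^{\pm 1} \cdots \pi(u_n)^{\pm 1} \neq 1$, for every choice of
signs, whenever some point occurs exactly once in $(u_0, \ldots, u_n)$.
Such a function is injective. For a graph $G$ on $Z$, set
$\Delta_\pi(G) = \{ \pi(c)^{-1} \pi(d) \mid c \mathrel{G} d \}$.

Our plan is taken from Miller \cite{Miller}, who separated uncountable from
perfect $n$-scrambled sets by coding an arbitrary $F_\sigma$ graph into a
subshift. He treats the finite approximations to the graph in countably
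many blocks that do not interfere with one another, and ensures that every
perfect scrambled set comes from a perfect clique. The pathologies of
graphs then pass to the dynamics. For translates, the main difficulty is
again to exclude packings that do not come from the graph, and we do so by
prescribing the whole of $AA^{-1}$:

\begin{introtheorem}[$\ZF + \DC$] \label{intro:technical}
  Suppose that $H$ is an uncountable CLI Polish group and $G$ is a
  co-analytic graph on $\Cantor$. Then there exist a continuous dissociated
  function $\pi \colon \Cantor \to H$ and a $G_\delta$ set $A \subseteq H$,
  closed if $H$ is not locally compact, such that
  $H \setminus AA^{-1} = \Delta_\pi(G)$.
\end{introtheorem}

Theorem \ref{intro:technical} is proved in \S\ref{section:coding}. In
\S\ref{section:packings}, we deduce Theorem \ref{intro:main}, characterize
the infinite packing indices of Borel sets, answer \cite[Question 1]{BLR},
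solve the dual problem \cite[Problem 7.6]{RS3} in every uncountable Polish
group, and show that Theorem \ref{intro:main} is as far as $\ZFC$ can go.

\section{Difference sets} \label{section:coding}

We will obtain Theorem \ref{intro:technical} from Mycielski's theorem and
the following fact, whose hypothesis on $H \setminus E$ simply says that
$E$ is comeager when $H$ is locally compact:

\begin{theorem}[$\ZF + \DC$] \label{theorem:differences}
  Suppose that $H$ is an uncountable CLI Polish group, $E \subseteq H$ is
  analytic, $1 \in E = E^{-1}$, and $H \setminus E$ is contained in a
  meager $K_\sigma$ set. Then there is a $G_\delta$ set $A \subseteq H$
  such that $AA^{-1} = E$ and $|A \cap hA| = \cc$ for all $h \in E$. If $H$
  is not locally compact, then $A$ can be taken to be closed. If $H$ is
  locally compact and $E$ is $K_\sigma$, then $A$ can be taken to be
  $K_\sigma$ instead of $G_\delta$.
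\end{theorem}

\begin{proof}
As $H$ has no isolated points, there is an increasing sequence
$(M_m)_{m \in \N}$ of symmetric compact nowhere dense sets, each containing
$1$, whose union $M$ contains $H \setminus E$.

A \emph{parametrization} consists of a zero-dimensional Polish space $Z$, a
set $W \subseteq Z$, and a continuous function $g \colon Z \to H$ such that
$g(W) = E$ and $|W \cap g^{-1}(\{h\})| = \cc$ for all $h \in E$. Given a
parametrization and a continuous function $p \colon Z \to H$, define
\[
  p_0(u) = p(u), \qquad p_1(u) = g(u) p(u), \qquad
  A_p = p_0(W) \cup p_1(W).
\]
Thus each $u \in W$ contributes two points with difference $g(u)$, and $p$
decides where they are placed. We say that $p$ is \emph{separating} if
$p_i(u) \notin M p_j(v)$ for all $i, j < 2$ and distinct $u, v \in Z$.

\begin{lemma} \label{lemma:separating}
  If $p$ is separating, then $p_0$ and $p_1$ are injective,
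  $A_p A_p^{-1} = E$, and $|A_p \cap hA_p| = \cc$ for all $h \in E$.
\end{lemma}

\begin{proof}
Injectivity follows from the fact that $1 \in M$. Suppose that $i, j < 2$
and $u, v \in W$. If $u \neq v$, then $p_i(u) p_j(v)^{-1}$ is outside $M$,
so it is in $E$. If $u = v$, then it is $1$, $g(u)$, or $g(u)^{-1}$, so it
is again in $E$. Hence $A_p A_p^{-1} \subseteq E$. Conversely, if
$h \in E$, then $p_1(u) = h p_0(u) \in A_p \cap hA_p$ for each of the $\cc$
points $u \in W$ with $g(u) = h$.
\end{proof}

We will split the requirement that $p$ be separating into countably many
blocks. Each block concerns one of the sets $M_m$ and a family of disjoint
clopen sets, on each of which it mentions only one of $p_0$ and $p_1$. The
point is that, although we cannot make both of these functions locally
constant, we can do so for either one, and choose differently on different
clopen sets. A block can therefore be met by a small perturbation of $p$,
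and it remains met after all sufficiently smaller perturbations.

\begin{lemma} \label{lemma:locallycompact}
  If $H$ is locally compact, then there exist a parametrization and a
  separating function $p$ for which $A_p$ is $G_\delta$. If $E$ is also
  $K_\sigma$, then we can instead arrange that $A_p$ is $K_\sigma$.
\end{lemma}

\begin{proof}
If $H$ is compact, set $N = \{0\}$ and $K_0 = O_0 = H$. Otherwise, set
$N = \N$, fix an increasing sequence $(K_n)_{n \in \N}$ of compact sets
containing $1$ whose union is $H$, and let $O_n$ be the non-empty open set
$H \setminus K_n^{-1} K_n$.

For all $n \in N$, fix a continuous surjection
$f_n \colon \Cantor \to K_n$. As $f_n^{-1}(E)$ is analytic, it is the
projection onto the first coordinate of a $G_\delta$ set
$W_n \subseteq (\Cantor)^2$ (see \cite[Exercise 14.3]{Kechris}). For the
$K_\sigma$ version, use $W_n = f_n^{-1}(E) \times \Cantor$ instead. Set
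$Z_n = \{n\} \times (\Cantor)^3$ and $Z = \bigcup_{n \in N} Z_n$. We obtain
a parametrization by setting
$W = \{ (n, a, b, c) \in Z \mid (a, b) \in W_n \}$ and
$g(n, a, b, c) = f_n(a)$.

Let $\calP$ be the set of continuous functions $p \colon Z \to H$ such that
$p(Z_n) \subseteq O_n$ for all $n \in N$, with the compact-open topology.
It is the product of the non-empty open subsets $C(Z_n, O_n)$ of the Polish
spaces $C(Z_n, H)$, so it is Polish.

A \emph{block} is a tuple $(U, V, i, j, m)$, where $U, V \subseteq Z$ are
disjoint compact open sets, $i, j < 2$, and $m \in \N$. There are countably
many blocks. We say that $p$ \emph{meets} this block if
$p_i(U) \cap M_m p_j(V) = \emptyset$. By compactness, the set of
$p \in \calP$ that do so is open.

To see that it is dense, note that pointwise left multiplication by $g$ is
a homeomorphism of each of $C(U, H)$ and $C(V, H)$. As the locally constant
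functions are dense in $C(V, H)$, an arbitrarily small change to
$p \restr V$ makes $p_j(V)$ finite. Then $M_m p_j(V)$ is nowhere dense, so
the locally constant functions that take their values outside of it are
dense in $C(U, H)$. Hence an arbitrarily small change to $p \restr U$,
which has no effect on $V$, makes $p$ meet the block. As $U \cup V$
intersects only finitely many $Z_n$, sufficiently small changes keep $p$ in
$\calP$.

The Baire category theorem now yields $p \in \calP$ meeting every block,
and any such function is separating. If $W$ is $K_\sigma$, then so is
$A_p$. Suppose that $W$ is $G_\delta$. By Lemma \ref{lemma:separating},
each $p_i \restr Z_n$ is a homeomorphism onto a compact set, so each
$p_i(W \cap Z_n)$ is $G_\delta$. If $H$ is compact, then $A_p$ is the union
of two of these sets. Otherwise, the definition of $O_k$ ensures that
$p_i(Z_k) \cap K_k = \emptyset$, so each $K_n$ intersects only finitely
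many of them. Then each $K_n \setminus A_p$ is $F_\sigma$, thus so is
$H \setminus A_p$.
\end{proof}

Suppose from now on that $H$ is not locally compact, and fix a compatible
complete left-invariant metric $d \le 1$ on $H$. Call $Q \subseteq H$
\emph{$\epsilon$-dense} if it intersects every open ball of radius
$\epsilon$.

\begin{lemma} \label{lemma:nets}
  For all $\epsilon > 0$ and $m \in \N$, there exist $\delta > 0$ and
  $\epsilon$-dense sets $Q_k \subseteq H$, for $k \in \N$, such that
  $d(Q_k, M_m Q_l) \ge \delta$ whenever $k \neq l$.
\end{lemma}

\begin{proof}
As $d$ is complete and $H$ is not locally compact, there exists
$\delta > 0$ such that the open ball of radius $\epsilon / 2$ around $1$
cannot be covered by finitely many balls of radius $2\delta$. By left
invariance, no open ball of radius $\epsilon / 2$ is contained in the open
$\delta$-neighborhood of a compact set. Fix a countable dense set
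$D \subseteq H$ and an enumeration $(k_n, y_n)_{n \in \N}$ of
$\N \times D$. Recursively choose $x_n \in H$ such that
$d(x_n, y_n) < \epsilon / 2$ and $d(x_n, M_m x_{n'}) \ge \delta$ for all
$n' < n$. As $M_m$ is symmetric and $d$ is left invariant, the latter
inequality holds for all $n' \neq n$. Set $Q_k = \{ x_n \mid k_n = k \}$.
\end{proof}

\begin{lemma} \label{lemma:closed}
  There exist a parametrization and a separating function $p$ for which
  $A_p$ is closed.
\end{lemma}

\begin{proof}
Set $Z = W = \N^\N$. As $E$ is a continuous image of $\N^\N$ and $\N^\N$ is
homeomorphic to its square, there is a continuous surjection
$g \colon Z \to E$ whose fibers have cardinality $\cc$. Let $\calP$ be the
complete metric space of continuous functions $p \colon Z \to H$, with the
supremum metric. For all $s \in \N^{<\N}$, let $\calN_s$ be the set of
elements of $Z$ that extend $s$.

This time, a \emph{block} is a triple $(\ell, \iota, m)$, where
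$\ell \ge 1$, the function $\iota \colon \N^\ell \to 2$ is constant off of
a finite set, and $m \in \N$. There are again countably many blocks. We say
that $p$ \emph{meets} this block if
\[
  \inf \{ d(p_{\iota(s)}(\calN_s), M_m p_{\iota(t)}(\calN_t))
    \mid s, t \in \N^\ell \text{ are distinct} \} > 0.
\]
By left invariance, moving $p$ by at most $\eta$ changes this infimum by at
most $2\eta$, so the set of $p \in \calP$ meeting the block is open.

To see that it is dense, suppose that $p \in \calP$ and $\epsilon > 0$. Fix
$\delta$ and sets $Q_s$ as in Lemma \ref{lemma:nets}, now indexed by
$s \in \N^\ell$. The preimages under $p_{\iota(s)}$ of the open balls of
radius $\epsilon$ around the points of $Q_s$ cover $\calN_s$. Refining this
cover to a clopen partition, we obtain a locally constant function
$r_s \colon \calN_s \to Q_s$ that is everywhere within $\epsilon$ of
$p_{\iota(s)}$. Define $p' \in \calP$ by
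$p'(u) = g(u)^{-\iota(s)} r_s(u)$ for $u \in \calN_s$. Left invariance
ensures that $p'$ is within $\epsilon$ of $p$. As $p'_{\iota(s)}$ agrees
with $r_s$ on $\calN_s$, the infimum associated with $p'$ is at least
$\delta$.

Fix $p \in \calP$ meeting every block. Given $i, j < 2$ and distinct
$u, v \in Z$, choose $\ell$ such that $u \restr \ell \neq v \restr \ell$,
as well as $\iota$ of finite support taking the values $i$ and $j$ at these
two sequences. The blocks $(\ell, \iota, m)$, for $m \in \N$, ensure that
$p_i(u) \notin M p_j(v)$. Hence $p$ is separating.

Finally, suppose that $i < 2$ and $(p_i(u_k))_{k \in \N}$ converges. As
$1 \in M_0$, the block $(\ell, \iota, 0)$ for which $\iota$ has constant
value $i$ ensures that $u_k \restr \ell$ is eventually constant. As this
holds for all $\ell \ge 1$, the sequence $(u_k)_{k \in \N}$ converges to
some $u \in Z$, and $p_i(u_k) \to p_i(u)$. So $p_i(Z)$ is closed, thus
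$A_p$ is closed.
\end{proof}

The theorem follows from Lemmas \ref{lemma:separating},
\ref{lemma:locallycompact}, and \ref{lemma:closed}.
\end{proof}

\begin{proposition}[$\ZF + \DC$] \label{proposition:dissociated}
  Suppose that $H$ is an uncountable Polish group. Then there is a
  continuous dissociated function $\sigma \colon \Cantor \to H$.
\end{proposition}

\begin{proof}
Suppose that $w(x_0, \ldots, x_k)$ is a group word in which $x_0$ occurs
exactly once. The set of solutions to $w = 1$ in $H^{k+1}$ is closed, and
each choice of $x_1, \ldots, x_k$ leaves exactly one possibility for $x_0$.
As $H$ has no isolated points, this set is nowhere dense. There are
countably many such words, so Mycielski's theorem (see
\cite[Theorem 19.1]{Kechris}) yields a Cantor subset of $H$ containing no
injective solution to any of these equations. Let $\sigma$ be a
homeomorphism of $\Cantor$ with this set.
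\end{proof}

Observe that if $\pi$ is dissociated, $c \neq d$, and
$\pi(c)^{-1} \pi(d) = \pi(c')^{-1} \pi(d')$, then each of $c$ and $d$ must
occur a second time in this equation, so
\begin{equation} \label{equation:unique}
  \{c, d\} = \{c', d'\}.
\end{equation}

\begin{proof}[Proof (of Theorem \ref{intro:technical})]
By Proposition \ref{proposition:dissociated}, there is a continuous
dissociated function on the disjoint union of two copies of $\Cantor$. Let
$\pi$ and $\rho$ be its restrictions to these copies, and set
$D = \pi(\Cantor)^{-1} \pi(\Cantor)$. Then $D$ is compact, and the sets
$\rho(u) D$, for $u \in \Cantor$, are pairwise disjoint. As $H$ is
separable, it follows that $D$ is nowhere dense. Set
$E = H \setminus \Delta_\pi(G)$, and note that $1 \in E = E^{-1}$ and
$H \setminus E \subseteq D$. By (\ref{equation:unique}) and the symmetry of
$G$,
\begin{equation} \label{equation:E}
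  E = (H \setminus D) \cup
    \{ \pi(c)^{-1} \pi(d) \mid (c, d) \in (\Cantor)^2 \setminus G \}.
\end{equation}
Hence $E$ is analytic, and Theorem \ref{theorem:differences} applies.
\end{proof}

If $Y$ is a $G$-clique, then $x^{-1} y \in \Delta_\pi(G)$ for all distinct
$x, y \in \pi(Y)$. The following converse plays the role that Galvin's
theorem plays in \cite{Miller}:

\begin{proposition}[$\ZFC$] \label{proposition:cliques}
  Suppose that $H$ is a Polish group, $\pi \colon \Cantor \to H$ is
  continuous and dissociated, $G$ is a graph on $\Cantor$, and
  $X \subseteq H$ is an infinite set such that $x^{-1} y \in \Delta_\pi(G)$
  for all distinct $x, y \in X$. Then $G$ has a clique of cardinality
  $|X|$. If $X$ is perfect, then $G$ has a perfect clique.
\end{proposition}

\begin{proof}
By translating $X$ on the left, we can assume that $1 \in X$. By
(\ref{equation:unique}), each $x \in X \setminus \{1\}$ then determines a
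unique two-element set $e_x = \{c, d\}$ with $x = \pi(c)^{-1} \pi(d)$. The
function $x \mapsto e_x$ is at most two-to-one.

Suppose that $e_x \neq e_y$, and fix $c \mathrel{G} d$ such that
$x^{-1} y = \pi(c)^{-1} \pi(d)$. As $\pi$ is dissociated, no point lies in
exactly one of $e_x$, $e_y$, and $\{c, d\}$. So
$e_x \mathbin{\triangle} e_y \subseteq \{c, d\}$, from which it follows
that $e_x \cap e_y \neq \emptyset$ and
$e_x \mathbin{\triangle} e_y = \{c, d\}$.

Pairwise intersecting two-element sets either have a common point or form a
triangle, so there is a point $c_*$ that lies in every $e_x$. The previous
paragraph now shows that the set
\[
  Y = \{ d \in \Cantor \setminus \{c_*\} \mid
    \pi(c_*)^{-1} \pi(d) \in X \cup X^{-1} \}
\]
of the remaining points of the sets $e_x$ is a $G$-clique, and clearly
$|Y| = |X|$. If $X$ is perfect, then $Y$ is an uncountable Borel set, so it
has a perfect subset.
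\end{proof}

\section{Packings} \label{section:packings}

It only remains to choose the graph.

\begin{proof}[Proof (of Theorem \ref{intro:main})]
Identify $\Cantor$ with the space of binary relations on $\N$, and let $G$
be the set of pairs of non-isomorphic well-orderings of $\N$. The set of
well-orderings is co-analytic and isomorphism is analytic, so $G$ is a
co-analytic graph. Its clique number is $\aleph_1$. The order types of the
members of an analytic set of well-orderings are bounded below $\omega_1$
(see \cite[\S31.A]{Kechris}), so $G$ has no perfect clique. Fix $\pi$ and
$A$ as in Theorem \ref{intro:technical}. Then $\pi$ sends $G$-cliques to
$A$-packings, while Proposition \ref{proposition:cliques} shows that no
$A$-packing is perfect or of cardinality $\aleph_2$.
\end{proof}

In \cite[\S3]{BLR}, the packing indices of analytic sets are bounded in
terms of squares in co-analytic sets. The same argument as above shows that
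nothing is lost in this reduction, even for $G_\delta$ subsets of $\R$:

\begin{theorem}[$\ZFC$] \label{theorem:indices}
  Suppose that $H$ is an uncountable CLI Polish group and $\kappa$ is an
  infinite cardinal. Then the following are equivalent:
  \begin{enumerate}
    \item Some analytic subset of a Polish group has packing index
      $\kappa$.
    \item Some co-analytic graph on $\Cantor$ has clique number $\kappa$.
    \item Some $G_\delta$ subset of $H$ has packing index $\kappa$.
  \end{enumerate}
\end{theorem}

\begin{proof}
If $A$ is a non-empty analytic subset of a Polish group, then its packings
are the cliques of the co-analytic graph
$\{ (x, y) \mid x^{-1} y \notin AA^{-1} \}$. Pushing this graph forward
through a Borel injection into $\Cantor$ yields $(1) \implies (2)$. Theorem
\ref{intro:technical} and Proposition \ref{proposition:cliques} yield
$(2) \implies (3)$, and $(3) \implies (1)$ is trivial.
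\end{proof}

A compact subset of a compact Polish group cannot have packing index
$\aleph_0$ \cite[Theorem 1]{BLR}, and \cite[Question 1]{BLR} asks whether a
$K_\sigma$ subset can.

\begin{theorem}[$\ZFC$]
  Every infinite compact Polish group has a $K_\sigma$ subset of packing
  index $\aleph_0$.
\end{theorem}

\begin{proof}
Such a group is uncountable and CLI. Let $G$ consist of the pairs of
distinct points of a countably infinite discrete subset of $\Cantor$. Then
$G$ is $G_\delta$, so the set $E$ in (\ref{equation:E}) is $K_\sigma$.
Theorem \ref{theorem:differences} therefore yields a $K_\sigma$ set $A$
with $AA^{-1} = E$. The image under $\pi$ of the infinite clique is an
$A$-packing, and Proposition \ref{proposition:cliques} rules out
uncountable ones.
\end{proof}

The dual problem \cite[Problem 7.6]{RS3} asks, for a given perfect abelian
Polish group, whether there can be a Borel set with uncountably many, but
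not perfectly many, translates whose pairwise intersections are
uncountable. Ros\l anowski and Shelah \cite{RS4} forced such a set in the
Cantor group. Coding a graph gives one in every group, without forcing:

\begin{theorem}[$\ZFC$] \label{theorem:overlaps}
  Suppose that $H$ is an uncountable Polish group. Then there exist a
  $K_\sigma$ set $B \subseteq H$ and an uncountable set $X \subseteq H$
  such that $|xB \cap yB| = \cc$ for all $x, y \in X$, whereas every
  perfect subset of $H$ has distinct points $x$ and $y$ with
  $|xB \cap yB| \le 4$.
\end{theorem}

\begin{proof}
As noted in \cite[\S2]{Miller}, it follows from
\cite[Theorem 2.1]{KubisVejnar} that some $F_\sigma$ graph $G$ on $\Cantor$
has an uncountable clique $Y$ and no perfect clique. By Proposition
\ref{proposition:dissociated}, there is a continuous dissociated function
on the disjoint union of $\Cantor$ and $(\Cantor)^3$. Let $\pi$ and $\rho$
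be its restrictions to these two sets. Set $W = G \times \Cantor$, and
define
\[
  B = \{ \pi(u_i)^{-1} \rho(u) \mid i < 2 \text{ and }
    u = (u_0, u_1, u_2) \in W \}.
\]
Clearly $B$ is $K_\sigma$. If $c \mathrel{G} d$ and
$h = \pi(c)^{-1} \pi(d)$, then $\pi(c)^{-1} \rho(c, d, e) \in B \cap hB$
for all $e \in \Cantor$, so $|B \cap hB| = \cc$. Hence $X = \pi(Y)$ is as
desired.

Suppose now that $h \notin \Delta_\pi(G) \cup \{1\}$. Every point of
$B \cap hB$ has the form $\pi(u_i)^{-1} \rho(u)$, where $i, j < 2$,
$u, v \in W$, and
\[
  h = \pi(u_i)^{-1} \rho(u) \rho(v)^{-1} \pi(v_j).
\]
Our assumption on $h$ ensures that $u \neq v$. Equating two such
expressions for $h$ and using dissociation, we see that $\{u, v\}$ depends
only on $h$. This leaves at most two possibilities for $u$ and two for $i$,
so $|B \cap hB| \le 4$. If a perfect set had no points as in the statement,
then $x^{-1} y \in \Delta_\pi(G)$ for all of its distinct points $x$ and
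$y$, so Proposition \ref{proposition:cliques} would yield a perfect
$G$-clique.
\end{proof}

We finish by showing that $\aleph_1$ cannot be replaced with $\aleph_2$ in
Theorem \ref{intro:main}, even if $\cc$ is large. The following is the
standard argument for Cohen extensions (compare
\cite[Proposition 3.4]{KubisShelah}), which we include because our graphs
need not be Borel.

\begin{proposition} \label{proposition:Cohen}
  Suppose that $\kappa = \cc$ and $\lambda > \kappa$. After adding
  $\lambda$ Cohen reals, every co-analytic graph on $\Cantor$ with a clique
  of cardinality $\kappa^+$ has a perfect clique.
\end{proposition}

\begin{proof}
Let $z \in (\Cantor)^\lambda$ be generic over $V$, and let $G$ be such a
graph in $V[z]$. By moving countably many coordinates of $z$ into the
ground model, we can assume that $G$ is coded in $V$, and that there are
names $\dot{c}_\alpha$, for $\alpha < \kappa^+$, such that every condition
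forces $\dot{c}_\alpha \mathrel{G} \dot{c}_\beta$ whenever
$\alpha \neq \beta$. In $V$, fix countable sets
$I_\alpha \subseteq \lambda$ and Borel functions
$f_\alpha \colon (\Cantor)^{I_\alpha} \to \Cantor$ such that
$\dot{c}_\alpha$ is forced to be $f_\alpha(z \restr I_\alpha)$.

As $\kappa^{\aleph_0} = \kappa$, the $\Delta$-system lemma and a count of
Borel functions yield distinct $\alpha$ and $\beta$ for which some
bijection of $I_\alpha$ with $I_\beta$ fixes $I = I_\alpha \cap I_\beta$
pointwise and carries $f_\alpha$ to $f_\beta$. The set
$J = I_\alpha \setminus I$ is non-empty, since $G$ has no loops. Define
$f \colon (\Cantor)^J \to \Cantor$ by
$f(x) = f_\alpha((z \restr I) \cup x)$. The absoluteness of co-analytic
statements ensures that $f(x) \mathrel{G} f(y)$ whenever $(x, y)$ is Cohen
generic over $V[z \restr I]$.

The poset of finite approximations to a perfect tree is countable, so there
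is a perfect set $P \subseteq (\Cantor)^J$ in $V[z]$ all of whose pairs of
distinct points are Cohen generic over $V[z \restr I]$. Then $f(P)$ is an
uncountable analytic $G$-clique, so it has a perfect subset.
\end{proof}

\begin{theorem}
  Each of the following is consistent with $\ZFC$:
  \begin{enumerate}
    \item $\cc = \aleph_3$, and the infinite packing indices of Borel
      subsets of each uncountable CLI Polish group are exactly $\aleph_0$,
      $\aleph_1$, and $\cc$.
    \item $\cc = \aleph_2$, and each uncountable CLI Polish group has a
      $G_\delta$ subset with a packing of cardinality $\cc$ but no perfect
      packing.
    \item $\cc = \aleph_3$, and each uncountable CLI Polish group has a
      $G_\delta$ subset of packing index $\aleph_2$.
  \end{enumerate}
\end{theorem}

\begin{proof}
For (1), add $\aleph_3$ Cohen reals to a model of $\CH$. By Proposition
\ref{proposition:Cohen}, no co-analytic graph has clique number $\aleph_2$.
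The clique numbers $\aleph_0$, $\aleph_1$, and $\cc$ always occur, so
Theorem \ref{theorem:indices} applies.

By \cite[Theorem 1.13]{Shelah}, applied as in \cite[\S2]{Miller}, there is
a model of $\cc = \aleph_2$ in which some $F_\sigma$ graph $G$ on $\Cantor$
has a clique of cardinality $\aleph_2$ and no perfect clique. Theorem
\ref{intro:technical} and Proposition \ref{proposition:cliques} show that
(2) holds there.

For (3), add $\aleph_3$ Cohen reals to this model. The clique of
cardinality $\aleph_2$ survives. The existence of a perfect $G$-clique is a
$\Sigma^1_2$ statement, so it remains false by Shoenfield's absoluteness
theorem. Proposition \ref{proposition:Cohen} then shows that $G$ has clique
number $\aleph_2$, and Theorem \ref{theorem:indices} applies.
\end{proof}

\begin{remark}
Any two translates of the sets given by Theorem \ref{theorem:differences}
are disjoint or have $\cc$ points in common. So Theorem \ref{intro:main}
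also holds for the almost packing index of \cite{BLR}, in which one asks
only that $|xA \cap yA| < |A|$. The completeness of a left-invariant metric
is used only in Lemmas \ref{lemma:nets} and \ref{lemma:closed}. We do not
know whether Theorem \ref{intro:main} holds in every uncountable Polish
group.
\end{remark}

\begin{acknowledgements}
Besides the coding strategy of \cite{Miller}, several ideas above have
earlier sources. Using an algebraically independent Cantor set to turn a
projection into a sum goes back to Erd\H{o}s and Stone \cite{ErdosStone}.
Small closed sets with large difference sets were built by Solecki
\cite{Solecki} and, by alternating between scales, in
\cite[Theorem 3]{BLR}. Placing the members of a family by a Baire category
argument is in the spirit of \cite{CCHK}. For the Cantor group, arguments
like that of Proposition \ref{proposition:cliques} appear in
\cite{RoslanowskiRykov} and its sequels.
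\end{acknowledgements}

\end{document}
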